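# Stabilizing a monitored quantum system at the optimal rate, without a filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirrahimi and van Handel proved that a switching feedback based on the quantum filter stabilizes any eigenstate of a continuously measured spin. We determine the best possible rate of this stabilization. From a full-rank initial state, no feedback makes the infidelity decay with a sample exponent better than $2\eta$, where $\eta$ is the detector efficiency. This holds for every spin and every target. The exponent is attained by an on–off controller of arbitrarily small amplitude that stores only the integrated signal and a clock. The same controller converges exponentially in mean and attains the optimal decay rate of all small moments. For spin $1/2$ we find the optimal rate of every moment. The main results hold for general nondemolition measurements of commuting observables, under a condition that is necessary and sufficient for stabilizability.

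## 1. The model

Let $H_0,H_1,L_1,\dots,L_m$ be Hermitian $N\times N$ matrices such that $H_0,L_1,\dots,L_m$ commute, and let $0<\eta_j\le1$. Put
$$
\mathcal L_uX=-i[H_0+uH_1,X]-\tfrac12\sum_j[L_j,[L_j,X]],\qquad
\mathcal G_jX=\sqrt{\eta_j}\,(L_jX+XL_j),
$$
and $\ell_j(\rho)=\operatorname{Tr}\mathcal G_j\rho$. The conditional density matrix $\rho_t$ and the measurement record $y_t\in\mathbb R^m$ satisfy
$$
d\rho_t=\mathcal L_{u_t}\rho_t\,dt+\sum_j\big(\mathcal G_j\rho_t-\ell_j(\rho_t)\rho_t\big)\,dW^j_t,\qquad
dy_t=\ell(\rho_t)\,dt+dW_t, \tag{1}
$$
where $W$ is a standard Brownian motion and $y_0=0$.

A control is *admissible* if it is real, progressively measurable and almost surely locally integrable, and (1) has a solution in the density matrices. This includes state feedback, output feedback with arbitrary memory, and randomized controls. It is *bounded* if $|u_t|$ is at most some deterministic constant. For constant $u$, equation (1) has a unique strong solution, which is a strong Markov process [1, 2].

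Let $\Pi_0,\dots,\Pi_R$, with $R\ge1$, be the joint eigenprojections of the $L_j$. Write $2\sqrt{\eta_j}L_j=\sum_k\mu_k^j\Pi_k$. The vectors $\mu_k\in\mathbb R^m$ are distinct. The target is $\operatorname{Ran}\Pi_0$. Define
$$
p_k=\operatorname{Tr}\Pi_k\rho,\qquad V=1-p_0,\qquad V_t=V(\rho_t),
$$
$$
g=\tfrac12\min_{k\ge1}|\mu_k-\mu_0|^2,\qquad
\Lambda(\beta)=\begin{cases}g\,\beta(1-\beta),&0<\beta\le\frac12,\\ g/4,&\beta\ge\frac12.\end{cases}
$$
If $\Pi_0$ has rank one, then in the Frobenius norm
$$
V\le\|\rho-\Pi_0\|\le\sqrt{2V}. \tag{2}
$$

We use the following condition.

> **(C)** The only subspace that contains $\operatorname{Ran}\Pi_0$ and is invariant under $H_0,H_1,L_1,\dots,L_m$ is $\mathbb C^N$.

The *spin model* of [1] has $N=2J+1$, $m=1$, $L_1=F_z$, $H_0=0$ and $H_1=F_y$. For every target it has $g=2\eta$. It satisfies (C) because $F_z$ has simple spectrum and $F_y$ connects all neighbouring levels.

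## 2. Previous results

**Convergence and sample rates.** Mirrahimi and van Handel [1, Theorem 4.2] proved stability in probability and almost sure convergence for the spin model, with no rate. Liang, Amini and Mason [3] proved almost sure exponential convergence. Their exponents are the best I know of for this model. In terms of $V$ they read
$$
\limsup_{t\to\infty}\frac1t\log V_t\le
\begin{cases}-2\eta&\text{for the two extreme eigenstates},\\ -\eta&\text{for the interior eigenstates}.\end{cases}
$$
See [4] for a recent review.

**Convergence in mean.** Cardona, Sarlette and Rouchon [5] obtained exponential convergence in mean at an unspecified rate. Their control is white noise with a state-dependent gain. A discrete-time result is in [6].

**Smaller controllers.** Liang and Amini [7] and Liang and Dong [8] use reduced filters with $R$ real coordinates. They allow unknown initial states and model errors. The hypotheses of [8] include the analogue of (C) with $H_0$ omitted. Franceschetti and Ticozzi [9] prove convergence of an on–off state feedback to an extreme eigenspace. They also propose a filter-free version, supported by simulations. They leave its convergence proof, its rate and non-extreme targets to future work.

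**Limits on speed.** Liu, Wang, Li and Ma [10] bound the decay of the impurity $1-\operatorname{Tr}\rho^2\le2V$ under arbitrary control of the measurement basis, and solve that problem exactly for a qubit. Their bounds involve the width or the variance of the spectrum of $L_1$. For spin $J$ and $\beta\le\frac12$, they limit the decay rate of $\mathbb EV_t^\beta$ to
$$\min\{8\eta J^2\beta(1-\beta),\ \tfrac23\eta J(J+1)\}.$$
This grows like $J^2$.

## 3. New results

### The controller

The controller alternates between a test and a fixed pulse.

**Pulse.** A pulse is a deterministic piecewise constant function $w$ on an interval $[0,T]$. Let $\Phi_w$ be the time-$T$ propagator of $\dot X=\mathcal L_{w(t)}X$. We require, for some $q>0$,
$$
\operatorname{Tr}\Pi_0\Phi_w(\rho)\ge q\quad\text{for every density matrix }\rho. \tag{3}
$$
Under (C), Lemma 3 provides such a pulse with values in $\{0,\bar u\}$, for any $\bar u>0$ and $T>0$. In the spin model every nonzero constant pulse works.

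**Test.** Choose unit vectors $\nu_1,\dots,\nu_M\in\mathbb R^m$, numbers $c_1,\dots,c_M$ and a margin $d>0$ such that
$$
\max_i(\nu_i\cdot\mu_0-c_i)\le-d,\qquad \max_i(\nu_i\cdot\mu_k-c_i)\ge d\quad(k\ge1). \tag{4}
$$
The perpendicular bisectors between $\mu_0$ and the other $\mu_k$ always work, with $d=\sqrt{g/2}$. Conversely, (4) forces $d^2/2\le g/4$. For one channel, $M\le2$ suffices.

Fix $h\ge d^{-1}\log(2M)$. Let $v\in[0,1]$ be any known upper bound on $V(\rho_0)$. The choice $v=1$ is always allowed. Set
$$h_1=h+(2d)^{-1}\log(1/v),\qquad h_n=h\quad(n\ge2).$$

**Feedback law.** Put $s_1=0$ and
$$
t_n=\inf\Big\{t\ge s_n:\ \max_i\big[\nu_i\cdot(y_t-y_{s_n})-c_i(t-s_n)\big]\ge h_n\Big\},\qquad s_{n+1}=t_n+T,
$$
$$
u_t=0\ \text{ on }[s_n,t_n),\qquad u_t=w(t-t_n)\ \text{ on }[t_n,s_{n+1}). \tag{5}
$$
Each pulse lasts time $T$, so pasting solutions defines the closed loop for all time.

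### Statements

**Theorem 1 (stabilization).** *If (C) fails, there is an initial state for which $V_t\equiv1$ under every admissible control. If (C) holds, use the controller (5) and put*
$$r=\min\Big\{\frac{d^2}2,\ \frac{q}{2T+4h/d}\Big\}.$$
*There is a constant $C$, independent of $\rho_0$, $v$, $\beta$ and $t$, such that the following hold.*

1. *The control vanishes after a random time $\tau_*$ with $\mathbb Ee^{r\tau_*}\le C$.*
2. *Almost surely $\limsup_{t\to\infty} t^{-1}\log V_t\le-g$. If $\rho_0>0$, the limit exists and equals $-g$.*
3. *For $0<\beta\le\frac12$,*
$$\mathbb EV_t^\beta\le Cv^\beta e^{-\min\{\Lambda(\beta),\,r\}\,t}.$$
*In particular $\mathbb EV_t\le C\sqrt v\,e^{-rt}$.*
4. *For every $\varepsilon>0$, $\ \mathbb P(\sup_tV_t\ge\varepsilon)\le C\sqrt v+v/\varepsilon$.*

In the spin model with $v=V(\rho_0)$, this gives every conclusion of [1, Theorem 4.2], by (2). With $v=1$ and a constant pulse, the controller needs no knowledge of $\rho_0$, $N$, $H_0$ or $H_1$. The measurement parameters enter only through the inequalities (4).

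**Theorem 2 (no feedback is faster).** *Assume (C), that $\Pi_0$ has rank one, and that $\rho_0>0$.*

**(a)** *For every admissible control, bounded or not, almost surely*
$$\limsup_{t\to\infty}\frac1t\log V_t\ge-g .$$

**(b)** *For every bounded admissible control, every $c\in(0,g)$ and every $\beta>0$,*
$$
\limsup_{t\to\infty}\frac1t\log\mathbb P(V_t\ge e^{-ct})\ge-\frac{(g-c)^2}{4g},\qquad
\limsup_{t\to\infty}\frac1t\log\mathbb EV_t^\beta\ge-\Lambda(\beta).
$$

**Theorem 3 (all moments for spin $1/2$).** *In the spin model with $J=\frac12$, let $0<r<\eta/2$. Use the midpoint test and the pulse $w\equiv\bar u$ of duration $\pi/\bar u$. If $\bar u$ is large enough, conclusions 1–4 of Theorem 1 hold with this $r$.*

Call $-\limsup t^{-1}\log f(t)$ the *decay rate* of $f$. For the problem of [1] the three theorems give the following.

**Corollary.** *Consider the spin model with any target and any $\rho_0>0$.*

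- *For every $J$, the optimal almost sure decay rate of $V_t$ is exactly $2\eta$.*
- *For every $J$ and all sufficiently small $\beta>0$, the optimal decay rate of $\mathbb EV_t^\beta$ over bounded controls is exactly $2\eta\beta(1-\beta)$.*
- *One controller of the form (5), of any prescribed amplitude, attains these rates simultaneously.*
- *For $J=\frac12$ and every $\beta>0$, the supremum of the decay rates of $\mathbb EV_t^\beta$ over bounded controls is $\Lambda(\beta)$. For $\mathbb EV_t$ it is $\eta/2$.*

Thus the exponent of [3] is doubled for all interior targets, and no further improvement is possible for any target. For stabilization by bounded controls, the ceiling of order $J^2$ from [10] is replaced by a sharp one independent of $J$. Theorem 1 also gives a filter-free controller with a proof, a rate and arbitrary targets, as sought in [9].

**Credit for ideas.** Alternating a disturbing control with a convergent regime comes from [1]. Switching the control off near the target appears in [5, 9]. The test is a sequential test of power one, in the tradition of Wald and Robbins [11]. The exponent $g$ for uncontrolled state reduction is known [12]. The shape of $\Lambda$, and a change of measure to obtain it, appear for purification in [10]. The main new argument is Proposition 5, which removes an arbitrary control from the equation of a Schur complement of $\rho_t$.

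## 4. Three lemmas

Let $Z_t=\exp\big(\int_0^t\ell\cdot dy-\frac12\int_0^t|\ell|^2ds\big)$ and $\tilde\rho_t=Z_t\rho_t$. Itô's formula gives the usual linear equation
$$
d\tilde\rho_t=\mathcal L_{u_t}\tilde\rho_t\,dt+\sum_j\mathcal G_j\tilde\rho_t\,dy^j_t. \tag{6}
$$
Write $K_u=-i(H_0+uH_1)-\frac12\sum_jL_j^2$, so that $\mathcal L_uX=K_uX+XK_u^*+\sum_jL_jXL_j$.

**Lemma 1 (positivity).** *Let $D_t$ and $P_t\ge0$ be progressively measurable, locally integrable matrix processes. Suppose $X_s\ge0$ and, for $t\ge s$,*
$$dX=(\mathcal L_0X+DX+XD^*+P)\,dt+\sum_j\mathcal G_jX\,dy^j .$$
*Then $X_t\ge U_tX_sU_t^*$ for some invertible matrices $U_t$. In particular, $\rho_0>0$ implies $\rho_t>0$ for all $t$.*

*Proof.* Let $dU=(K_0+D)U\,dt+\sum_j\sqrt{\eta_j}L_jU\,dy^j$ with $U_s=I$. As the fundamental solution of a linear equation driven by continuous semimartingales, $U$ is invertible. By Itô's formula, $X'=U^{-1}X(U^{-1})^*$ solves
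$$\dot X'=\sum_j(1-\eta_j)(U^{-1}L_jU)\,X'\,(U^{-1}L_jU)^*+U^{-1}P(U^{-1})^*.$$
Every Picard iterate started from $X_s$ is at least $X_s$, so $X_t'\ge X_s$. For the last assertion, apply this to (6) with $D=-iuH_1$. ∎

Let $\mathbf P_k$ be the law of Brownian motion in $\mathbb R^m$ with drift $\mu_k$. Put $E_k(t)=\exp(\mu_k\cdot y_t-\frac12|\mu_k|^2t)$. For $0<\beta\le\frac12$ define $\Psi_\beta=\sum_{k\ge1}p_0^{1-\beta}p_k^\beta$. Then
$$
p_0V^\beta\le\Psi_\beta\le RV^\beta. \tag{7}
$$
The next lemma is standard; compare [12].

**Lemma 2 (free evolution).** *Let $u\equiv0$. Then $y$ has law $\sum_kp_k(0)\mathbf P_k$, and $p_k(t)=p_k(0)E_k(t)/Z_t$. If $\sigma$ is a stopping time of $y$ and $\xi\ge0$ is determined by the record up to $\sigma$, then*
$$
\mathbb E[p_k(\sigma)\,\xi;\ \sigma<\infty]=p_k(0)\,\mathbf E_k[\xi;\ \sigma<\infty]. \tag{8}
$$
*Moreover, $V_t$ is a martingale and $e^{\Lambda(\beta)t}\Psi_\beta(\rho_t)$ is a supermartingale.*

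*Proof.* By (6), $d(Zp_k)=Zp_k\,\mu_k\cdot dy$, so $Z_tp_k(t)=p_k(0)E_k(t)$. Since $\ell$ is bounded, Girsanov's theorem shows that $Z_t=\sum_kp_k(0)E_k(t)$ is the density of the record on $[0,t]$ with respect to Wiener measure. This gives the law of $y$, formula (8), and the martingale property of each $p_k$.

Finally, $Zp_0^{1-\beta}p_k^\beta$ is a constant multiple of $E_0^{1-\beta}E_k^\beta$. Multiplied by $\exp(\frac12\beta(1-\beta)|\mu_k-\mu_0|^2t)$, the latter is a martingale under Wiener measure. This proves the last claim. ∎

**Lemma 3 (pulses).** *Assume (C), and let $\bar u,T>0$. Some pulse of duration $T$ with values in $\{0,\bar u\}$ satisfies (3). If $H_0$ is a linear combination of the $\Pi_k$, the constant pulse $\bar u$ does.*

*Proof.* Let $\mathcal U=\{\bar u\}$ in the special case and $\mathcal U=\{0,\bar u\}$ otherwise. All pulses in this proof take values in $\mathcal U$.

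Each $\Pi_k$ is a polynomial in the $L_j$. Hence in both cases the $L_j$ and the $K_u$, $u\in\mathcal U$, generate the same unital algebra $\mathfrak A$ as $H_0,H_1,L_1,\dots,L_m$. This algebra is closed under adjoints, so (C) says
$$
\Pi_0A\xi=0\ \text{ for all }A\in\mathfrak A\quad\Longrightarrow\quad\xi=0. \tag{9}
$$

For a pulse $w$ of duration $T_w$, let $G(t,s)$ be the propagator of $K_{w(t)}$, and put $G_w=G(T_w,0)$. Let $\mathcal M_w$ be the set of all products
$$G(T_w,\theta_n)A_nG(\theta_n,\theta_{n-1})\cdots A_1G(\theta_1,0),\qquad n\ge0,\quad 0\le\theta_1\le\dots\le\theta_n\le T_w,$$
where the $A_i$ are polynomials in the $L_j$. Put
$$\mathcal N_w=\{\xi:\ \Pi_0G\xi=0\text{ for all }G\in\mathcal M_w\}.$$
The Dyson series expresses $\operatorname{Tr}\Pi_0\Phi_w(\xi\xi^*)$ as a sum of integrals of $|\Pi_0G\xi|^2$ over these products, with each $A_i\in\{L_1,\dots,L_m\}$. By continuity in the times, which may coincide, and by linearity, this sum vanishes exactly when $\xi\in\mathcal N_w$. By compactness, (3) is therefore equivalent to $\mathcal N_w=\{0\}$.

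There is $\delta>0$ such that $\Pi_0G_{w'}\Pi_0$ is invertible on $\operatorname{Ran}\Pi_0$ for every pulse $w'$ of duration at most $\delta$. Write $ww'$ for $w$ followed by $w'$. If $G\in\mathcal M_w$, then $G_{w'}\Pi_0G\in\mathcal M_{ww'}$. Hence
$$
\mathcal N_{ww'}\subset\mathcal N_w\qquad\text{whenever }T_{w'}\le\delta. \tag{10}
$$

Among pulses of duration less than $T$, choose $w$ minimizing $\dim\mathcal N_w$. Then equality holds in (10) for all sufficiently short $w'$. So every $\xi\in\mathcal N_w$ satisfies
$$\Pi_0A_ne^{\delta_nK_{u_n}}\cdots A_1e^{\delta_1K_{u_1}}A_0\,G_w\xi=0$$
for all $n$, all $u_i\in\mathcal U$, all polynomials $A_i$ in the $L_j$, and all small $\delta_i\ge0$. Differentiating once in each $\delta_i$ at zero gives $\Pi_0AG_w\xi=0$ for all $A\in\mathfrak A$. By (9), and since $G_w$ is invertible, $\xi=0$.

Finally, extend $w$ to duration $T$ by appending short pieces, and use (10). ∎

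## 5. Attaining the rate

### Proof of Theorem 1

**Necessity.** Suppose (C) fails. Let $P\ne0$ be the projection onto the orthogonal complement of a proper invariant subspace containing $\operatorname{Ran}\Pi_0$. It commutes with $H_0$, $H_1$ and all $L_j$. If $\rho_0=P\rho_0P$, uniqueness for (6) gives $\tilde\rho_t=P\tilde\rho_tP$. Hence $V_t\equiv1$.

**One test.** Now assume (C). For a real Brownian motion with drift $a\ne0$, the passage time $\sigma$ to a level $h'>0$ satisfies
$$
\mathbf E[e^{r\sigma};\sigma<\infty]=\exp\big(h'(a-\sqrt{a^2-2r})\big),\qquad 0\le r\le a^2/2. \tag{11}
$$
Let $\sigma$ now be the duration of a test with threshold $h'$, and put $m_k(h')=\mathbf E_k[e^{r\sigma};\sigma<\infty]$.

Under $\mathbf P_0$, all $M$ statistics have drift at most $-d$. Under $\mathbf P_k$ with $k\ge1$, one of them has drift $a\ge d$. In that case $\sigma<\infty$ almost surely, and $a-\sqrt{a^2-2r}\le2r/d$. Therefore
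$$
m_0(h')\le Me^{-dh'},\qquad m_k(h')\le e^{2rh'/d}\le e^{dh'}\quad(k\ge1). \tag{12}
$$
By (7), $V^\beta=p_0V^\beta+V^{1+\beta}\le\Psi_\beta+V$. For a test started at time $0$, Lemma 2 and Markov's inequality thus give
$$
\begin{aligned}
\mathbb E[V_t^\beta;\sigma>t]&\le RV_0^\beta e^{-\Lambda(\beta)t}+\sum_{k\ge1}p_k(0)\,\mathbf P_k(\sigma>t)\\
&\le RV_0^\beta e^{-\Lambda(\beta)t}+V_0\,e^{dh'}e^{-rt}.
\end{aligned} \tag{13}
$$

**Successive tests.** If $v=0$, then $h_1=\infty$ and $V_t\equiv0$. So assume $v>0$, and put $\Theta_n=\mathbb E[e^{rt_n};t_n<\infty]$. By (12),
$$\Theta_1\le Me^{-dh_1}+ve^{dh_1}\le(\tfrac12+e^{dh})\sqrt v .$$
On $\{t_n<\infty\}$ we have $\mathbb E[\rho_{s_{n+1}}\mid\mathcal F_{t_n}]=\Phi_w(\rho_{t_n})$. By (3), the expected target population at the start of the next test is at least $q$. Also $m_0(h)\le\frac12$. The strong Markov property and Lemma 2 give $\Theta_{n+1}\le\vartheta\,\Theta_n$, where
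$$
\vartheta=e^{rT}\big(\tfrac q2+(1-q)e^{2rh/d}\big)\le(1-\tfrac q2)\,e^{r(T+2h/d)}\le(1-\tfrac q2)\,e^{q/2}<1 .
$$
Consequently
$$
\sum_{n\ge1}\Theta_n\le C\sqrt v. \tag{14}
$$

**Conclusion 1.** By (14), almost surely only finitely many $t_n$ are finite. Let $\tau_*$ be the end of the last pulse, or $0$ if there is none. Then $\mathbb Ee^{r\tau_*}\le1+e^{rT}\sum_n\Theta_n$.

**Conclusion 2.** Fix $n$ and condition on $\mathcal F_{s_n}$. Under each $\mathbf P_k$ with $k\ge1$, the test stops almost surely. So, restricted to $\{t_n=\infty\}$, the law of the subsequent record is $p_0(s_n)\mathbf P_0$. Almost surely on this event, $p_0(s_n)>0$ and $(y_t-y_{s_n})/t\to\mu_0$. Lemma 2 then gives
$$\frac1t\log\frac{p_k(t)}{p_0(t)}\to-\tfrac12|\mu_k-\mu_0|^2$$
for every $k\ge1$ with $p_k(s_n)>0$. The other populations stay zero. If $\rho_0>0$, all populations are positive by Lemma 1. Since some test never stops, conclusion 2 follows.

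**Conclusion 3.** Let $r'=\min\{\Lambda(\beta),r\}$. By (13) and $\sqrt v\le v^\beta$,
$$\mathbb E[V_t^\beta;t<t_1]\le Cv^\beta e^{-r't}.$$
For $n\ge1$, use $V\le1$ during the pulse and (13) during the following test. This gives
$$\mathbb E[V_t^\beta;\ t_n\le t<t_{n+1}]\le C\,\mathbb E[e^{-r'(t-t_n)};\ t_n\le t]\le Ce^{-r't}\,\Theta_n .$$
Sum over $n$ and use (14). The bound on $\mathbb EV_t$ follows from $V\le V^{1/2}$ and $r\le g/4$.

**Conclusion 4.** We have $\mathbb P(t_1<\infty)\le\Theta_1$. Apply the maximal inequality to the nonnegative martingale $V_{t\wedge t_1}$. ∎

### Proof of Theorem 3

Here $M=1$ and $d=\sqrt\eta$. The test statistic has drift $-d$ under $\mathbf P_0$ and drift $d$ under $\mathbf P_1$. Since $r<d^2/2$, formula (11) gives
$$m_0(h)\,m_1(h)=e^{-2h\sqrt{d^2-2r}}<1 .$$
As $\bar u\to\infty$, the map $\Phi_w=\exp\big(-i\pi[F_y,\cdot\,]+(\pi/\bar u)\mathcal L_0\big)$ tends to the rotation that exchanges $p_0$ and $p_1$. Hence $p_k(\Phi_w\rho)\le p_{1-k}(\rho)+\varepsilon$ for all $\rho$, with $\varepsilon\to0$.

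Put $\Theta_n^k=\mathbb E[e^{rt_n}p_k(t_n);t_n<\infty]$, so that $\Theta_n=\Theta_n^0+\Theta_n^1$. By (8),
$$\Theta_{n+1}^k\le e^{r\pi/\bar u}\,m_k(h)\,\big(\Theta_n^{1-k}+\varepsilon\,\Theta_n^0+\varepsilon\,\Theta_n^1\big),\qquad k=0,1 .$$
The spectral radius of this nonnegative $2\times2$ recursion tends to $\sqrt{m_0(h)m_1(h)}<1$. So (14) holds for large $\bar u$. The proofs of conclusions 1–4 used only (14) and $r\le d^2/2$. ∎

### A state-feedback version

The same rates are attained by the original switching law of [1] once its Lyapunov feedback term is replaced by zero.

**Proposition 4.** *In the spin model, let the constant pulse $1$ satisfy (3), and let $0<\gamma<q$. Set $u=0$ when $p_0\ge\gamma$ and $u=1$ when $p_0\le\gamma/2$. In between keep the previous value, initially $1$. Then conclusions 1–4 of Theorem 1 hold with $v=V(\rho_0)$ and some $r>0$.*

*Proof.* Under $u=1$, (3) gives $\mathbb P(p_0(T)\ge\gamma)\ge q-\gamma$ from every state. So the duration $\sigma'$ of an "on" phase has a uniform geometric tail, and $\sup_\rho\mathbb Ee^{r\sigma'}\to1$ as $r\downarrow0$.

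An "off" phase starts with $p_0\ge\gamma$ and ends at the time $\sigma$ when $p_0=\gamma/2$. Lemma 2, (7) and optional stopping give
$$
\mathbb P(\sigma<\infty)\le\frac{1-\gamma}{1-\gamma/2}<1,\qquad
\mathbb E[e^{g\sigma/4};\sigma<\infty]\le C\sqrt{V_0},
$$
$$
\mathbb E[V_t^\beta;\sigma>t]\le CV_0^\beta e^{-\Lambda(\beta)t}.
$$
By Hölder's inequality, $\mathbb E[e^{r\sigma};\sigma<\infty]$ is bounded away from $1$ for small $r>0$. Hence (14) holds for small $r$, with $t_n$ the starts of the "on" phases. If $t_1=0$, then $v\ge1-\gamma$, so the bound on $\Theta_1$ still holds.

Also $\mathbf P_k(\sigma<\infty)=1$ whenever $k\ge1$ and $p_k(0)>0$, because $p_0\to0$ under $\mathbf P_k$. The four conclusions now follow as before, with $\sigma'$ in place of $T$. ∎

## 6. No feedback is faster

Throughout this section the hypotheses of Theorem 2 hold, and $\Pi_0=\psi\psi^*$.

Subtracting real multiples of $I$ from $H_0$, $H_1$ and the $L_j$ does not change the equation for $\rho$. We may therefore assume
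$$L_j\psi=0,\qquad H_0\psi=0,\qquad b:=H_1\psi\perp\psi .$$
Then $\mu_0=0$, and $b\ne0$ by (C). Number the levels so that $|\mu_1|^2=2g$.

**Proposition 5.** *Let $0\le\alpha<\frac12$. Suppose (1) holds, with $u$ progressively measurable and locally integrable, under a probability measure for which $\hat W_t=W_t-\alpha\mu_1t$ is a Brownian motion. Then almost surely*
$$
\limsup_{t\to\infty}\frac1t\log V_t<0\quad\Longrightarrow\quad\liminf_{t\to\infty}\frac1t\log V_t\ge-(1-2\alpha)g .
$$

*Proof.* **Step 1: the Schur complement.** In the decomposition $\mathbb C\psi\oplus\psi^\perp$, write
$$
\tilde\rho=\begin{pmatrix}a&z^*\\ z&Q\end{pmatrix},\qquad
H_1=\begin{pmatrix}0&b^*\\ b&B\end{pmatrix},
$$
and put
$$
S=Q-\frac{zz^*}a,\qquad A=-i\Big(B-\frac{zb^*}a\Big).
$$
By Lemma 1, $a>0$ and $S>0$ at all times. Also
$$
\operatorname{Tr}S_t\le\operatorname{Tr}Q_t=Z_tV_t. \tag{15}
$$
The matrix $A$ is unchanged when $\tilde\rho$ is rescaled, so it is a smooth function $A(\rho)$ on $\{p_0>0\}$.

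We keep the notation $K_0,L_j,\mathcal L_0,\mathcal G_j$ for the restrictions to $\psi^\perp$. The blocks of (6) are
$$
\begin{aligned}
da&=-iu\,(b^*z-z^*b)\,dt,\\
dz&=K_0z\,dt-iu\,(ab+Bz-Qb)\,dt+\textstyle\sum_j\sqrt{\eta_j}L_jz\,dy^j,\\
dQ&=\mathcal L_0Q\,dt-iu\,(bz^*-zb^*+[B,Q])\,dt+\textstyle\sum_j\mathcal G_jQ\,dy^j .
\end{aligned}
$$
Substitute $Qb=Sb+z(z^*b)/a$. The coefficient of $u\,dt$ in $d(zz^*/a)$ is then
$$-i\big(bz^*-zb^*+[B,zz^*/a]\big)+i\,(Sbz^*-zb^*S)/a .$$
The other terms of $d(zz^*/a)$ are
$$\Big(\mathcal L_0(zz^*/a)-\sum_j(1-\eta_j)L_jzz^*L_j/a\Big)dt+\sum_j\mathcal G_j(zz^*/a)\,dy^j .$$
Subtracting from $dQ$ gives
$$
dS=\big(\mathcal L_0S+u(AS+SA^*)+P\big)\,dt+\sum_j\mathcal G_jS\,dy^j, \tag{16}
$$
where $P=a^{-1}\sum_j(1-\eta_j)L_jzz^*L_j\ge0$.

**Step 2: removing the control.** On the affine space of Hermitian matrices of trace one, consider the vector field $f(\rho)=-i[H_1,\rho]$. It does not vanish at $\Pi_0$, because $b\ne0$. So there are smooth local coordinates $(\theta,\theta')$ centred at $\Pi_0$ in which $f=\partial_\theta$.

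Solve the linear equation $\partial_\theta\Gamma=-\Gamma A$ with $\Gamma(0,\theta')=I$. On a closed ball $\mathcal O$ around $\Pi_0$, this gives a smooth function $\Gamma$, with values in the invertible operators on $\psi^\perp$, such that
$$
D\Gamma(\rho)[f(\rho)]=-\Gamma(\rho)A(\rho),\qquad\Gamma(\Pi_0)=I. \tag{17}
$$

Put $\varepsilon_t=\|\rho_t-\Pi_0\|$. Fix $\kappa>0$. Fix a time $s\ge1$ so large that $e^{-2\kappa s}$ is less than the radius of $\mathcal O$ and $\kappa s\ge2(1+\log R)$. Define
$$\tau=\tau_{\kappa,s}=\inf\{t\ge s:\ \varepsilon_t\ge e^{-2\kappa t}\}.$$
We work on the event $\{\tau>s\}\in\mathcal F_s$, at times $s\le t<\tau$. All constants below, including those in $O(\cdot)$, are deterministic and independent of $s$ and $u$.

Write (1) in terms of $dy$. Apart from $uf(\rho)\,dt$, all its coefficients are smooth and vanish at $\Pi_0$. By (17) and Itô's formula, $\Gamma_t=\Gamma(\rho_t)$ satisfies
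$$d\Gamma_t=-u_t\Gamma_tA_t\,dt+O(\varepsilon_t)\,dt+O(\varepsilon_t)\cdot dy,\qquad\Gamma_t=I+O(\varepsilon_t).$$

Choose a unit vector $\varphi\in\operatorname{Ran}\Pi_1$. Let $X$ solve (16) without the term $P$, starting from
$$X_s=(\Gamma_s^{-1}\varphi)(\Gamma_s^{-1}\varphi)^*.$$
Since $S_s>0$, we have $S_s\ge\delta X_s$ for some $\mathcal F_s$-measurable $\delta>0$. Lemma 1, applied on $\psi^\perp$ to $X$ and to $S-\delta X$, gives
$$
S_t\ge\delta X_t\ge0,\qquad X_t\ne0. \tag{18}
$$

Let $Y=\Gamma X\Gamma^*$. In the product rule, the terms containing $u$ cancel exactly. What remains is
$$dY=\mathcal L_0Y\,dt+\sum_j\mathcal G_jY\,dy^j+O(\varepsilon_t\operatorname{Tr}Y)\,dt+O(\varepsilon_t\operatorname{Tr}Y)\cdot dy .$$
Put $x_k=\operatorname{Tr}\Pi_kY\ge0$ and $x=\sum_{k\ge1}x_k>0$. Then $x_1(s)=x(s)=1$, and
$$
dx_k=x_k\,\mu_k\cdot dy+O(\varepsilon_tx)\,dt+O(\varepsilon_tx)\cdot dy. \tag{19}
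$$

**Step 3: $x_1$ stays nearly dominant.** Let
$$\zeta=\inf\{t\in[s,\tau):\ x(t)\ge e^{\kappa t}x_1(t)\},\qquad\inf\emptyset=\infty .$$
Before $\tau\wedge\zeta$ we have $\varepsilon_tx/x_1\le e^{-\kappa t}$. Moreover $dy=d\hat W+(\alpha\mu_1+O(\varepsilon_t))\,dt$. So whenever $x_k\ge x_1$, equation (19) gives
$$
d\log x_k=\big(\lambda_k+O(e^{-\kappa t})\big)\,dt+\big(\mu_k+O(e^{-\kappa t})\big)\cdot d\hat W, \tag{20}
$$
where $\lambda_k=\alpha\mu_1\cdot\mu_k-\frac12|\mu_k|^2$. Since $|\mu_k|\ge|\mu_1|$,
$$\lambda_k\le\alpha|\mu_1||\mu_k|-\tfrac12|\mu_k|^2\le\lambda_1=-(1-2\alpha)g .$$

Choose $\chi\in C^2(\mathbb R)$ with $\chi=0$ on $(-\infty,0]$, with $0\le\chi''\le2$, and with $\chi''=2$ on $[1,\infty)$. Then $0\le\chi'(\xi)\le2\xi_+$, and $\chi(\xi)\ge(\xi-1)^2$ for $\xi\ge1$. Put
$$\Xi=\sum_{k\ge2}\chi\big(\log(x_k/x_1)\big),$$
where terms with $x_k\le x_1$ are zero. This is a $C^2$ function on $\{x_1>0\}$, and $\Xi_s=0$.

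Before $\tau\wedge\zeta$ we have $\log(x_k/x_1)\le\kappa t$. By (20) and $\lambda_k\le\lambda_1$, the drift of $\Xi$ is at most a constant times $1+\kappa te^{-\kappa t}$. So it is at most a constant $C_0$. Therefore
$$\frac{\Xi_t}{t^2}+\frac{C_0}t,$$
stopped at $\tau\wedge\zeta$, is a nonnegative local supermartingale with initial value $C_0/s$.

If $\zeta<\tau$, then at time $\zeta$ some $k\ge2$ has $\log(x_k/x_1)\ge\kappa\zeta-\log R$. This gives $\Xi_\zeta\ge\kappa^2\zeta^2/4$. By the maximal inequality,
$$
\mathbb P(\zeta<\tau)\le\frac{4C_0}{\kappa^2s}. \tag{21}
$$

**Step 4: conclusion.** Consider the event $\{\tau=\zeta=\infty\}$. On it, (20) with $k=1$ gives $t^{-1}\log x_1(t)\to\lambda_1$ almost surely. Also $\ell(\rho_t)=O(e^{-2\kappa t})$, so $\log Z_t$ has a finite limit. By (15), (18) and the boundedness of $\Gamma$,
$$Z_tV_t\ge\delta\operatorname{Tr}X_t\ge\delta\,x_1(t)/C .$$
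Hence $\liminf t^{-1}\log V_t\ge\lambda_1$ on this event. By (21),
$$\mathbb P\Big(\tau_{\kappa,s}=\infty,\ \liminf_{t\to\infty}t^{-1}\log V_t<\lambda_1\Big)\le\frac{4C_0}{\kappa^2s}.$$
The event on the left increases with $s$, while the bound tends to zero. So the event is null for every $s$.

By (2), if $\limsup t^{-1}\log V_t<0$, then $\tau_{\kappa,s}=\infty$ for some rational $\kappa>0$ and some integer $s$. The proposition follows. ∎

### Proof of Theorem 2

Part (a) follows from Proposition 5 with $\alpha=0$.

For (b), suppose the tail bound fails. Then for some $c'>(g-c)^2/(4g)$,
$$\mathbb P(V_t\ge e^{-ct})\le e^{-c't}\quad\text{for all large }t .$$
Choose $\alpha<\frac12$ slightly larger than $(g-c)/(2g)$, and then $\delta>0$, so that
$$(1-2\alpha)g<c,\qquad\alpha^2g+3\delta<c'.$$

Realize $(W,\int u\,dt,\rho)$ as the coordinate process on continuous path space. The densities
$$\mathcal E_t=\exp(\alpha\mu_1\cdot W_t-\alpha^2gt)$$
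define a consistent family of measures, and hence a probability $\mathbb P^\alpha$ on that space [13, §3.5]. It is equivalent to $\mathbb P$ on every finite time interval, so (1) still holds. Under $\mathbb P^\alpha$, the process $W_t-\alpha\mu_1t$ is a Brownian motion, and $t^{-1}\log\mathcal E_t\to\alpha^2g$ almost surely.

Divide each interval $[n,n+1]$ into $\lceil e^{\delta n}\rceil$ equal cells. For large $n$, every grid point $t\in[n,n+1]$ satisfies
$$\mathbb P^\alpha\big(V_t\ge e^{-ct},\ \mathcal E_t\le e^{(\alpha^2g+\delta)t}\big)\le e^{(\alpha^2g+\delta-c')t}\le e^{-2\delta n}.$$
These bounds are summable over the whole grid. By the Borel–Cantelli lemma, $\mathbb P^\alpha$-almost surely
$$
V_t<e^{-ct}\quad\text{at all sufficiently large grid points}. \tag{22}
$$

Since $u$ is bounded, $V_t$ has bounded drift and diffusion coefficients under $\mathbb P^\alpha$. By the Burkholder–Davis–Gundy inequality, its oscillation on a cell in $[n,n+1]$ has sixth moment $O(e^{-3\delta n})$. So the probability that some such cell has oscillation above $e^{-\delta n/6}$ is $O(e^{-\delta n})$.

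By Borel–Cantelli and (22), $\limsup t^{-1}\log V_t<0$ holds $\mathbb P^\alpha$-almost surely. Proposition 5 now gives
$$\liminf_{t\to\infty}t^{-1}\log V_t\ge-(1-2\alpha)g>-c,$$
which contradicts (22). This proves the tail bound.

Finally, $\mathbb EV_t^\beta\ge e^{-\beta ct}\,\mathbb P(V_t\ge e^{-ct})$ for every $c\in(0,g)$, and
$$\inf_{0<c<g}\Big(\beta c+\frac{(g-c)^2}{4g}\Big)=\Lambda(\beta).$$
This proves the moment bound. ∎

## 7. Scope of the results

**The full-rank assumption in Theorem 2 cannot simply be dropped.** Take $J=\frac12$, $\eta=1$, a real pure initial state with $0<V_0<1$, and $u=-k\operatorname{Tr}(i[F_y,\rho]\Pi_0)$ with $k>0$. Then
$$dV=-kV(1-V)\,dt\pm2V(1-V)\,dW.$$
With positive probability $V_t\to0$, and its decay rate is then $k+2>g$. Theorem 1 covers all initial states, so $g$ is also the best rate that can be guaranteed for every initial state.

**What is not proved.** For $N\ge3$, the optimal decay rate of $\mathbb EV_t$ under the hypotheses of Theorem 2 is only shown to lie in $[r,g/4]$. Theorem 2 concerns one control Hamiltonian and a rank-one target, as in [1, Theorem 4.2], and does not cover white-noise controls. The time-varying dissipative perturbations of [8] are not treated.
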